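\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SD}{\mathfrak{S}}
\newcommand{\om}{\omega}
\newcommand{\Sic}{\Sigma^{\mathtt c}_1}
\newcommand{\Dec}{\Delta^{\mathtt c}_1}
\newcommand{\VI}{V_{\mathrm{I}}}
\newcommand{\VII}{V_{\mathrm{II}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}

\title{The $\Sigma$-Degrees of Countable Structures Are Rigid}
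\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the degrees of countable structures under $\Sigma$-reducibility, that is, under effective interpretability with parameters, form a rigid partial order which is biinterpretable with second-order arithmetic. To do so we show that the Turing degrees are first-order definable in this order and form an automorphism base for it, and then apply the recent theorem that the Turing degrees are rigid. The partial order of degree spectra is also rigid and biinterpretable with second-order arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much information is contained in the relation ``$\A$ can be effectively interpreted in $\B$, with parameters.'' We show that it contains as much as it possibly could. Each countable structure is determined, up to mutual interpretability, by its position in the abstract ordering. Every invariant property of structures that can be stated in second-order arithmetic can be stated in the first-order language of that ordering.

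This reducibility has a special standing among the ways of comparing structures. Ershov \cite{Ers96} introduced it, under the name of $\Sigma$-definability, as a syntactical notion. Harrison-Trainor, Melnikov, Miller and Montalb\'an \cite{HMMM} proved that it is also a computational one: an effective interpretation of $\A$ in $\B$ exists exactly when there is a computable functor from the copies of $\B$ to the copies of $\A$. It thus does for structures what Turing reducibility does for sets. The central global problems about the Turing degrees were to find their automorphisms and their definable relations \cite{Sla08}. We solve both problems for structures.

\subsection*{The $\Sigma$-degrees}

Unless we say otherwise, structures are countably infinite, and their languages are computable subsets of a fixed computable relational language with infinitely many symbols of each positive arity. A \emph{literal} is an atomic or negated atomic formula, equations included. A $\Sic$ formula is a c.e.\ disjunction of finitary existential formulas, and a relation is $\Dec$ if it and its complement are $\Sic$. Put $B^*=B^{<\om}\times\om$. A relation on $B^*$ is $\Sic$ if it is given by $\Sic$ formulas depending computably on the lengths of the tuples and on the numerical arguments. We identify finite objects built from integers and elements of $B$ with their codes in $B^*$; equality of the objects coded is $\Dec$.

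\begin{definition}\label{def:red}
We say that $\A$ is \emph{$\Sigma$-reducible} to $\B$, and write $\A\le\B$, if there are a tuple $\bar b$ from $\B$ and a partial surjection $\nu$ from $B^*$ onto $A$ such that
\[
\{(\varphi,d_1,\dots,d_k):\varphi\text{ a literal},\ d_i\in\dom\nu,\ \A\models\varphi(\nu d_1,\dots,\nu d_k)\}
\]
is $\Sic$-definable in $(\B,\bar b)$.
\end{definition}

This says that $\A$ is $\Sigma$-definable in the hereditarily finite superstructure over $\B$. By \cite{HMMM}, it also says that for some $\bar b$ there is a computable functor from $(\B,\bar b)$ to $\A$. We write $\SD$ for the resulting partial order of \emph{$\Sigma$-degrees}. It is an upper semilattice. The join is given by the disjoint union $\A\oplus\B$, with a predicate for each summand.

Stukachev \cite{Stu07,Stu08} studied $\SD$ and its relation to the classical degree structures. It carries a jump operator, for which there is an inversion theorem \cite{Stu10} and which, unlike the Turing jump, has fixed points \cite{Puz11,Mon13}. We know of no earlier result that restricts the automorphisms of $\SD$ or describes its definable relations.

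To state our theorem we need to code structures by sets. For a partial function $g$ from $\om$ to $B$, let
\[
D(g)=\{\varphi(\bar n):\varphi\text{ a literal},\ \bar n\text{ from }\dom g,\ \B\models\varphi(g\bar n)\},
\]
viewed as a subset of $\om$. If $g$ is onto, we call $D(g)$ a \emph{presentation} of $\B$. Note that $\Sigma$-reducibility is a $\Sigma^1_1$ relation on presentations.

\begin{theorem}\label{thm:main}
The partial order $\SD$ has no automorphism other than the identity. Moreover, it is biinterpretable with second-order arithmetic: the standard model of second-order arithmetic has a parameter-free interpretation in $\SD$ for which the relation
\[
\text{``the set $r$ is a presentation of a structure of degree $x$''}
\]
is first-order definable in $\SD$ without parameters.
\end{theorem}

\begin{corollary}\label{cor:def}
A relation on $\SD$ is first-order definable without parameters if and only if the induced relation on presentations is definable without parameters in second-order arithmetic.
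\end{corollary}

For example, the jump of a structure is definable from the ordering alone. So is Medvedev reducibility with parameters, and so are the sets of degrees that contain a linear order, a Boolean algebra, or an abelian group.

\subsection*{Sets among the structures}

For $Y\subseteq\om$, let $\E_Y$ consist of a copy of $\om$, with a predicate for $0$ and the successor relation, together with one extra point attached to $n$ for each $n\in Y$. The map $Y\mapsto\E_Y$ embeds the enumeration degrees in $\SD$, and the map $X\mapsto\E_{X\oplus\overline X}$ embeds the Turing degrees (see \cite{Stu07} and Lemma~\ref{lem:basic}). We identify these degrees with their images. The first step toward Theorem~\ref{thm:main} is to recognize them.

\begin{theorem}\label{thm:enum}
A degree $x\in\SD$ is an enumeration degree if and only if
\begin{equation}\label{eq:enum}
\forall z\ge x\ \exists c\ \bigl(z\le x\vee c\ \ \&\ \ \forall y<x\ (z\not\le y\vee c)\bigr).
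\end{equation}
\end{theorem}

We prove Theorem~\ref{thm:enum} in Section~\ref{sec:enum}. Cai, Ganchev, Lempp, Miller and Soskova \cite{CGLMS} showed that the Turing degrees are definable without parameters in the enumeration degrees. Hence they are definable in $\SD$.

The main difficulty is to get from sets back to structures. For the enumeration degrees this step is Selman's theorem \cite{Sel71}: $X\le_eY$ if and only if $X$ is c.e.\ in every set in which $Y$ is c.e. The analogous statement for structures is false. The Turing degrees above $\A$ are those that compute a copy of $\A$, so they determine only its Muchnik degree. Even Medvedev reducibility is strictly weaker than $\Sigma$-reducibility \cite{Kal09,Stu08}. Nevertheless we have the following.

\begin{theorem}\label{thm:base}
An automorphism of $\SD$ that fixes every Turing degree is the identity.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:enum}, the proof of Theorem~\ref{thm:base}, and two results on the Turing degrees. OpenAI \cite[Theorem 1.1]{Ope26} recently proved that the Turing degrees are rigid. Slaman and Woodin \cite[Theorem 7.5.3]{SW05} had shown that their rigidity is equivalent to their biinterpretability with second-order arithmetic; see also \cite{Sla08}. These two results are used only at the end of Section~\ref{sec:main}, to deduce Theorem~\ref{thm:main} and Theorem~\ref{thm:spectra} below.

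\subsection*{Interpretations without uniformity}

The proof of Theorem~\ref{thm:base} requires a way to produce interpretations from information about degrees. In \cite{HMMM} an interpretation is extracted from a functor, which acts uniformly on copies and on isomorphisms. Our starting point is that for many structures no uniformity is needed, provided that we use enumeration degrees as oracles. Say that $Y$ \emph{enumerates} $\A$ if some presentation of $\A$ is enumeration reducible to $Y$. Comparisons of structures by enumeration operators go back to \cite{Stu07,Kal09}.

\begin{theorem}\label{thm:selman}
Suppose that the identity is the only embedding of $\B$ into itself. Then $\B\le\Cc$ if and only if every set that enumerates $\Cc$ also enumerates $\B$.
\end{theorem}

This applies, for instance, to every archimedean ordered field $\B$. In Section~\ref{sec:selman} we prove a stronger form, in which $\B$ is a part of a larger structure whose self-embeddings fix $\B$ pointwise. Section~\ref{sec:rigid} contains the heart of the argument. There we pass from parts fixed by all self-embeddings to parts fixed by all automorphisms. We then show that any $\B$ can be made into such a part of a structure that fails to interpret a given $\A\not\le\B$. The pieces are assembled in Section~\ref{sec:main}, where we also obtain the following easier companion to Theorem~\ref{thm:main}.

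\begin{theorem}\label{thm:spectra}
The Muchnik degrees of countable structures, equivalently the upward closures of their degree spectra under reverse inclusion, are rigid and biinterpretable with second-order arithmetic.
\end{theorem}

We allow parameters in Definition~\ref{def:red}, as is customary for $\Sigma$-degrees. Theorem~\ref{thm:enum} also holds for the parameter-free ordering considered in \cite{HMMM}. We do not know whether that ordering is rigid.

\section{Proof of Theorem~\ref{thm:enum}}\label{sec:enum}

We first collect some standard facts. Let $\tp(\bar b)$ be the set of finitary existential formulas true of $\bar b$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $\A\le\E_Y$ if and only if $Y$ enumerates $\A$.
\item $\E_Y\le\B$ if and only if $Y\le_e\tp(\bar b)$ for some tuple $\bar b$ from $\B$.
\item $\E_X\le\E_Y$ if and only if $X\le_eY$. The structures $\E_{X\oplus Y}$ and $\E_X\oplus\E_Y$ have the same degree, and every structure is below some $\E_Y$.
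\item If $\E_Y\le\A\oplus\B$, then $Y\le_eX_0\oplus X_1$ for some $X_0,X_1$ with $\E_{X_0}\le\A$ and $\E_{X_1}\le\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subset of $\om$ is $\Sic$-definable in $(\B,\bar b)$ exactly when it is enumeration reducible to $\tp(\bar b)$. If a presentation of $\A$ is so definable, then $\A\le\B$. If $\A\le\B$, evaluating the defining formulas in a presentation of $\B$ gives a presentation of $\A$ that is enumeration reducible to it. Now $Y$ enumerates $\E_Y$, and $Y$ is $\Sic$-definable in $\E_Y$, hence also (with parameters) in every structure above $\E_Y$. These observations give (1)--(3). For (4), use (2) and the fact that the existential type of $\bar a\bar b$ in $\A\oplus\B$ is enumeration equivalent to $\tp(\bar a)\oplus\tp(\bar b)$.
\end{proof}

The next lemma is a join theorem in the spirit of Posner and Robinson \cite{PR81}. As in Kumabe--Slaman forcing \cite{SS99}, the object we build is itself a reduction procedure.

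\begin{lemma}\label{lem:join}
Let $Y,R\subseteq\om$, and let $\mathcal X$ be a countable family of sets with $Y\not\le_eX$ for all $X\in\mathcal X$. Then there is a set $\Gamma$ such that $R\le_eY\oplus\Gamma$, while $Y\not\le_eX\oplus\Gamma$ for all $X\in\mathcal X$.
\end{lemma}

\begin{proof}
The set $\Gamma$ will consist of \emph{axioms} $(k,K)$, where $k\in\om$ and the \emph{use} $K\subseteq\om$ is finite. Let $\Gamma(Y)$ be the set of $k$ such that $(k,K)\in\Gamma$ for some $K\subseteq Y$. We arrange that $\Gamma(Y)=R$.

A condition is a pair $(\Gamma_0,E)$, where $\Gamma_0$ is a finite set of axioms with $\Gamma_0(Y)\subseteq R$, and $E\subseteq Y$ is finite. A condition $(\Gamma_1,E_1)$ extends it if $\Gamma_1\supseteq\Gamma_0$, $E_1\supseteq E$, and the use of every axiom in $\Gamma_1\setminus\Gamma_0$ contains $E$. We build a sequence of conditions, each extending the last, and let $\Gamma$ be the union of their first coordinates. Any $k\in R$ can be put into $\Gamma(Y)$ by adding the axiom $(k,E)$.

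Given $(\Gamma_0,E)$, a set $X\in\mathcal X$ and an enumeration operator $W$, we find an extension which guarantees that $W(X\oplus\Gamma)\ne Y$. Let $S$ be the set of $n$ such that $n\in W(X\oplus(\Gamma_0\cup\Delta))$ for some finite set $\Delta$ of axioms whose uses all contain $E\cup\{n\}$. Since $S\le_eX$, we have $S\ne Y$.

If there is $n\in S\setminus Y$, take a witness $\Delta$. No use in $\Delta$ is a subset of $Y$, so $(\Gamma_0\cup\Delta,E)$ is an extension, and it puts $n$ into $W(X\oplus\Gamma)$. If there is $n\in Y\setminus S$, pass to $(\Gamma_0,E\cup\{n\})$. The uses of all later axioms then contain $E\cup\{n\}$, so $n\notin W(X\oplus\Gamma)$. There are only countably many requirements, so we can meet them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Let $x$ be the degree of $\E_Y$ and let $z\ge x$. Choose $R$ with $z\le\E_R$. Apply Lemma~\ref{lem:join} with $\mathcal X=\{X:X<_eY\}$, and let $c$ be the degree of $\E_\Gamma$. Then $z\le x\vee c$. Suppose that $y<x$ and $z\le y\vee c$. Then $\E_Y\le y\vee c$, and Lemma~\ref{lem:basic}(4) gives $Y\le_eX\oplus\Gamma$ for some $X$ with $\E_X\le y$. This $X$ belongs to $\mathcal X$, a contradiction.

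Conversely, let $x$ satisfy \eqref{eq:enum}. Take for $z$ an enumeration degree above $x$, and let $c$ be a witness. By Lemma~\ref{lem:basic}(4) there is an enumeration degree $y\le x$ with $z\le y\vee c$. By \eqref{eq:enum}, $y=x$.
\end{proof}

This proof used only parts (3) and (4) of Lemma~\ref{lem:basic}. They remain true for parameter-free interpretability, for which (2) holds with the empty tuple. They also remain true for Muchnik reducibility, for which (2) is a theorem of Knight \cite{Kni86}.

\section{Proof of Theorem~\ref{thm:selman}}\label{sec:selman}

\begin{definition}
A structure $\B$ is a \emph{part} of $\Pp$ if it is obtained by restricting $\Pp$ to a unary predicate $U$ and to a computable sublanguage. It is a \emph{pinned part} if every embedding of $\Pp$ into itself fixes $B$ pointwise. It is a \emph{rigid part} if every automorphism of $\Pp$ does so.
\end{definition}

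We allow the symbols of $\B$ to be computably renamed. The nontrivial direction of Theorem~\ref{thm:selman} is the case of the next proposition in which $U$ is the whole of $\Pp$.

\begin{proposition}\label{prop:pinned}
Let $\B$ be a pinned part of $\Pp$. If every set that enumerates $\Cc$ enumerates $\Pp$, then $\B\le\Cc$.
\end{proposition}

\begin{proof}
We use generic enumerations as in \cite{AKMS,Chi90}, but partial ones, as in \cite{Sos04}.

\bigskip
\noindent\textbf{Fixing an operator.}
View the points of the Polish space $(C\cup\{\bot\})^\om$ as partial functions from $\om$ to $C$, with $\bot$ meaning ``undefined.'' Inclusion between points refers to these partial functions. For a finite string $q$, let $[q]$ be the basic open set that it determines.

Comeager many $g$ are onto, and for these $D(g)$ enumerates $\Pp$. For each enumeration operator $W$, the set of $g$ such that $W(D(g))$ is a presentation of $\Pp$ is analytic, so it has the Baire property. Hence there are $W$ and a string $p$, of length $m$ say, such that
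\[
G=\{g\in[p]:W(D(g))\text{ is a presentation of }\Pp\}
\]
is comeager in $[p]$.

For $g\in G$ write $W(D(g))=D(\nu_g)$, with $\nu_g$ onto $P$. Let $\beta_g$ be the restriction of $\nu_g$ to those $n$ with $U(n)\in W(D(g))$, so that $\beta_g$ is onto $B$. Two choices of $\nu_g$ differ by an automorphism of $\Pp$, so $\beta_g$ does not depend on the choice. In particular the sets $\{g\in G:\beta_g(n)=b\}$ are analytic.

If $g,h\in G$ and $g\subseteq h$, then $D(\nu_g)\subseteq D(\nu_h)$. Thus $\nu_g(n)\mapsto\nu_h(n)$ is a well-defined embedding of $\Pp$ into itself. As $\B$ is pinned,
\begin{equation}\label{eq:mono}
g\subseteq h\ \Longrightarrow\ \beta_g\subseteq\beta_h\qquad(g,h\in G).
\end{equation}

\bigskip
\noindent\textbf{Names and their values.}
A \emph{patch} is a finite partial function $s$ from $\om$ to $C$ whose restriction to $[0,m)$ is the partial function given by $p$. Let $O_s=\{g\in[p]:s\subseteq g\}$, a nonempty open set. A \emph{name} is a pair $(s,n)$ such that $s$ is a patch and $U(n)\in W(D(s))$.

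We claim that for each name $(s,n)$, the value $\beta_g(n)$ is constant on a comeager subset of $O_s$. Otherwise there are $b\ne b'$ and strings $q,q'$ with $[q],[q']\subseteq O_s$, such that the value is $b$ on a comeager subset of $[q]$ and $b'$ on a comeager subset of $[q']$. We may take $q,q'$ to have the same length $N\ge m$, with $\dom s\subseteq[0,N)$. Let $q_0$ be the string of length $N$ that agrees with $s$ on $\dom s$ and is $\bot$ elsewhere; it extends $p$. For comeager many infinite tails $t$, the three points $q_0t$, $qt$, $q't$ belong to $G$, with $\beta_{qt}(n)=b$ and $\beta_{q't}(n)=b'$. The partial function $q_0t$ contains $s$ and is contained in the other two. So $b=\beta_{q_0t}(n)=b'$ by \eqref{eq:mono}, a contradiction.

Call the constant value $\mu(s,n)$. Let $G^*$ be the set of $g\in G$ such that $\beta_g(n)=\mu(s,n)$ for every name $(s,n)$ with $s\subseteq g$. There are countably many names, so $G^*$ is comeager in $[p]$. If $g\in G^*$, then every element of $B$ is the value of a name whose patch is contained in $g$. In particular $\mu$ is onto $B$.

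\bigskip
\noindent\textbf{The diagram.}
Call names $d_i=(s_i,n_i)$, $1\le i\le k$, \emph{compatible} if $\bigcup_is_i$ is a function. For compatible names and a literal $\varphi$ of the language of $\B$,
\begin{equation}\label{eq:compat}
\B\models\varphi(\mu\bar d)\iff\varphi(\bar n)\in W(D(s))\text{ for some patch }s\supseteq\textstyle\bigcup_is_i .
\end{equation}
From left to right, take $g\in G^*$ containing all the $s_i$, and then a large enough finite part $s$ of $g$. From right to left, take $g\in G^*\cap O_s$. The right side of \eqref{eq:compat}, like the set of names, is $\Sic$ in $\Cc$ with the entries of $p$ as parameters.

Now let $d_1,\dots,d_k$ be arbitrary names. Choose $N\ge m$ beyond the domains of their patches, and choose $g\in G^*$ undefined on $[m,N)$. There are names $d'_i$, with patches contained in $g$, such that $\mu d'_i=\mu d_i$. These are compatible with each other, and $d'_i$ is compatible with $d_i$. Therefore $\B\models\varphi(\mu\bar d)$ if and only if there are compatible names $\bar d'$ such that each pair $d_i,d'_i$ is compatible, $\mu d_i=\mu d'_i$ for each $i$, and $\B\models\varphi(\mu\bar d')$. By \eqref{eq:compat} this is a $\Sic$ condition, uniformly in $\varphi$. So $\mu$ witnesses that $\B\le\Cc$.
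\end{proof}

\section{Rigid parts}\label{sec:rigid}

To make a structure into a pinned or rigid part, we attach different trees to its elements. The trees should be distinguishable, but they should add as little interpreting power as possible. We describe a supply of such trees and then prove three propositions about them.

\bigskip
\noindent\textbf{Labelled trees.}
Trees are countable and rooted, and each node has finite height. A \emph{subtree} is a nonempty set of nodes closed under taking parents. The \emph{cone} of a node consists of the node and its descendants. Every node carries a label. Homomorphisms and embeddings of trees preserve the root, the parent function and the labels. A $\ZZ$-labelled tree is viewed as a structure with the parent relation and with predicates for the root and for each label.

Let $\B$ be a structure, and let $T_b$, $b\in B$, be trees with labels in $B^{<\om}\times\ZZ$. We identify $j\in\ZZ$ with the label $(\emptyset,j)$. The structure $\B[T_b:b\in B]$ consists of $\B$, marked by $U$, and disjoint copies of the $T_b$. It has the parent relation, a relation linking $b$ to the root of $T_b$, and for each $k$ and $j$ the relation ``the node $t$ has label $((b_1,\dots,b_k),j)$'' in the variables $t,b_1,\dots,b_k$. Thus $\B$ is a part of it.

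\bigskip
\noindent\textbf{The trees of a game.}
A \emph{game} $\GG$ is given by nonempty countable sets $\VI,\VII$ of labels and a set $L$ of \emph{positions}. Here a position is a sequence $(u_0,v_0,\dots,u_{k-1},v_{k-1})$ with $k\ge0$, $u_i\in\VI$ and $v_i\in\VII$. Player I chooses the $u_i$ and player II the $v_i$. Player I wins a play if it passes through a position in $L$, and otherwise II wins. By the Gale--Stewart theorem, one of the players has a winning strategy.

For $n\in\ZZ$, the tree $M_n(\GG)$ consists of the finite initial segments of all sequences
\[
u_0,f_0,v_0,u_1,f_1,v_1,\dots
\]
in which $u_k\in\VI$, $v_k\in\VII$, and $f_k\colon\VII\to\ZZ$ has finite support and satisfies
\[
\sum_vf_k(v)=n_k,\qquad\text{where }n_0=n\text{ and }n_{k+1}=f_k(v_k).
\]
We call $n_k$ the \emph{charge} after $k$ rounds. The root has label $0$. A node ending in $u_k$ or $v_k$ is labelled by that move. A node ending in $f_k$ has label $n_k$ if $(u_0,v_0,\dots,u_{k-1},v_{k-1})\in L$, and label $0$ otherwise. The tree has no leaves.

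The idea of a charge that can be moved around but not destroyed comes from the gadgets of Cai, F\"urer and Immerman \cite{CFI}. It is also close to the coding of paths by automorphisms in \cite{Mor93}.

\begin{lemma}\label{lem:game}
If II has a winning strategy in $\GG$, then all the trees $M_n(\GG)$ are isomorphic. If I has a winning strategy, then there is no homomorphism $M_n(\GG)\to M_{n'}(\GG)$ for $n\ne n'$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a winning strategy for II, and let $j\in\ZZ$. Modify each node as follows. If its position after $k$ rounds is consistent with $\sigma$, add $j$ to the value of $f_k$ at the reply of $\sigma$ to $u_k$. Otherwise leave $f_k$ unchanged. Change the initial charge from $n$ to $n+j$. Then both $n_k$ and $\sum_vf_k(v)$ increase by $j$ if the position after $k$ rounds is consistent with $\sigma$, and both are unchanged if it is not. So we get a bijection $M_n(\GG)\to M_{n+j}(\GG)$, whose inverse is obtained from $-j$. It preserves labels because no position consistent with $\sigma$ is in $L$.

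Now suppose that I has a winning strategy and that $h$ is a homomorphism, with $n\ne n'$. For each node $t$, the nodes $t$ and $h(t)$ contain the same moves. We extend a node $t$, one round at a time, so that $t$ and $h(t)$ always have different charges. We start at the root. Given $t$, let $u$ be the move of I's strategy and choose any $f$ with the required sum. Write $h(t\,u\,f)=h(t)\,u\,f'$. These two nodes have the same label, while the charges differ, so the position of $t$ is not in $L$. Since $f$ and $f'$ have different sums, there is $v$ with $f(v)\ne f'(v)$. Continue with $t\,u\,f\,v$. The resulting play follows I's strategy and avoids $L$, a contradiction.
\end{proof}

\bigskip
\noindent\textbf{Padded trees.}
Let $T$ be a $\ZZ$-labelled tree. Form $T^\circ$ by giving each node of $T$, for each isomorphism type of finite $\ZZ$-labelled tree, a new child whose cone has that type. Then repeat every cone infinitely often, by putting
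\[
T^+=\{(t,\tau):t\in T^\circ,\ \tau\in\om^{\operatorname{height}(t)}\}.
\]
The node $(t,\tau)$ has the label of $t$. Its parent is obtained by passing to the parent of $t$ and deleting the last entry of $\tau$. We call the trees of the form $T^+$ \emph{padded}.

\begin{lemma}\label{lem:padded}
Let $Z=T^+$, and let $F_0$ be a finite subtree of $Z$.
\begin{enumerate}
\item For all finite subtrees $F,F'\supseteq F_0$, there is an automorphism $\theta$ of $Z$, fixing $F_0$ pointwise, with $\theta F\cap F'=F_0$.
\item It is decidable whether a finite $\ZZ$-labelled tree extending $F_0$ embeds in $Z$ over $F_0$.
\item If $T$ has no leaves and $T^+$ embeds in $S^+$, then there is a homomorphism $T\to S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $F\setminus F_0$ is covered by the cones of finitely many nodes outside $F_0$ whose parents are in $F_0$. Exchange these cones with isomorphic cones at distinct siblings lying outside $F\cup F'$.

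(2) Because of the repetitions, $F$ embeds over $F_0$ exactly when the projection $F_0\to T^\circ$ extends to a homomorphism on $F$. This can be tested separately for each cone of $F\setminus F_0$ that hangs from a node $(t,\tau)\in F_0$. If $t\in T$, the extension always exists. If $t\notin T$, the test only involves the cone of $t$ in $T^\circ$, which is a fixed finite tree.

(3) Compose $t\mapsto(t,0\cdots0)$, the embedding, and the projection $S^+\to S^\circ$. Each node in the image lies on an infinite branch, and so it belongs to $S$.
\end{proof}

The first proposition bounds the unavoidable cost of pinning a structure.

\begin{proposition}\label{prop:cost}
Suppose that $\A\le\Pp$ for every $\Pp$ of which $\Cc$ is a pinned part. Then $\A\le\Cc\oplus Z$ for some padded tree $Z$.
\end{proposition}

\begin{proof}
Assume that $C=\om$. For a tree $T\subseteq\om^{<\om}$, let $\GG_T$ be the game with $\VI=\{0\}$ and $\VII=\om$, in which a position belongs to $L$ when $(v_0,\dots,v_{k-1})\notin T$. Player I has a winning strategy exactly when $T$ is well-founded. Put
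\[
\Pp_T=\Cc[M_n(\GG_T)^+:n\in\om].
\]
A presentation of $\Pp_T$ is uniformly computable from $T$ and $\Cc$, so the set $\{T:\A\le\Pp_T\}$ is analytic.

Let $T$ be well-founded. A self-embedding of $\Pp_T$ that sends $n$ to $n'$ embeds $M_n(\GG_T)^+$ in $M_{n'}(\GG_T)^+$. Then $n=n'$, by Lemmas~\ref{lem:padded}(3) and~\ref{lem:game}. So $\Cc$ is a pinned part of $\Pp_T$, and $\A\le\Pp_T$.

The set of well-founded trees is not analytic. Hence $\A\le\Pp_T$ for some ill-founded $T$. By Lemma~\ref{lem:game}, all the trees attached to $\Cc$ in this $\Pp_T$ are isomorphic to $Z=M_0(\GG_T)^+$. So $\Pp_T$ can be interpreted in $\Cc\oplus Z$ on the domain $C\cup(C\times Z)$.
\end{proof}

A padded tree can be very complicated. The second proposition says that it is nevertheless of no help in interpreting a rigid part.

\begin{proposition}\label{prop:remove}
Let $\B$ be a rigid part of $\Pp$, and let $Z$ be a padded tree. If $\Pp\le\Cc\oplus Z$, then $\B\le\Cc$.
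\end{proposition}

\begin{proof}
Let $\nu$ witness that $\Pp\le\Cc\oplus Z$. We may assume that the parameters are a tuple $\bar c$ from $\Cc$ and the nodes of a finite subtree $F_0$. In this proof all trees extend $F_0$, and all embeddings between them fix $F_0$ pointwise. An embedding acts on $(\Cc\oplus F)^*$ by fixing $C$ and the numbers.

Say that a tree $F$ \emph{verifies} $\varphi(\bar d)$ if the $\Sic$ formula of Definition~\ref{def:red} holds of $(\varphi,\bar d)$ in $\Cc\oplus F$. Thus $Z$ verifies $\varphi(\bar d)$ exactly when the $d_i$ are in $\dom\nu$ and $\Pp\models\varphi(\nu\bar d)$. Verification is preserved by embeddings, and whatever $Z$ verifies is verified by a finite subtree. For finite $F$, verification is $\Sic$ in $(\Cc,\bar c)$, uniformly in a code for $F$. Let $\Ff$ be the set of coded finite trees that embed in $Z$. It is computable by Lemma~\ref{lem:padded}(2).

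\bigskip
\noindent\textbf{Names and their values.}
Let $F*F$ consist of two copies of $F$ glued along $F_0$. For $d\in(\Cc\oplus F)^*$, let $d^0$ and $d^1$ be its two copies. A \emph{name} is a pair $(F,d)$ such that $F\in\Ff$, the tree $F$ verifies $U(d)$, and $F*F$ verifies $d^0=d^1$. The set of names is $\Sic$ in $(\Cc,\bar c)$.

Define $\mu(F,d)=\nu(\iota d)\in B$, where $\iota\colon F\to Z$ is an embedding. To see that this is well defined, let $\iota'$ be another embedding. By Lemma~\ref{lem:padded}(1) there is a third, $\iota''$, whose image meets the other two images only in $F_0$. Each of the pairs $(\iota,\iota'')$ and $(\iota',\iota'')$ gives an embedding of $F*F$ in $Z$. So $\nu(\iota d)=\nu(\iota''d)=\nu(\iota'd)$.

\bigskip
\noindent\textbf{Every element has a name.}
Let $b=\nu(d)\in B$. Choose a finite subtree $F$ of $Z$ that contains the nodes occurring in $d$ and verifies $U(d)$. Choose an automorphism $\theta$ of $Z$ over $F_0$ with $\theta F\cap F=F_0$. Since $\theta$ fixes the parameters, it induces an automorphism of $\Pp$, and this automorphism fixes $b$. Hence $\nu(\theta d)=\nu(d)$. Let $H\supseteq F\cup\theta F$ be a finite subtree that verifies $d=\theta d$.

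The set $H\setminus F_0$ is a disjoint union of cones of $H$ hanging from $F_0$. No such cone meets both $F$ and $\theta F$, since its top node would then belong to both. So we can write $H=H_0\cup H_1$ for subtrees $H_0\supseteq F$ and $H_1\supseteq\theta F$ with $H_0\cap H_1=F_0$. Put $F'=H_0\cup\theta^{-1}H_1$. Send $H_0$ into the first copy of $F'$ by inclusion, and $H_1$ into the second copy by $\theta^{-1}$. This embeds $H$ in $F'*F'$, taking $d$ to $d^0$ and $\theta d$ to $d^1$. Therefore $(F',d)$ is a name, and its value is $b$.

\bigskip
\noindent\textbf{The diagram.}
A literal $\varphi$ of the language of $\B$ holds of $\mu(F_1,d_1),\dots,\mu(F_k,d_k)$ if and only if there are $F\in\Ff$ and embeddings $\iota_i\colon F_i\to F$ such that $F$ verifies $\varphi(\iota_1d_1,\dots,\iota_kd_k)$. For the forward direction, embed all the $F_i$ in $Z$ and take a large enough finite subtree. For the converse, embed $F$ in $Z$. This condition is $\Sic$ in $(\Cc,\bar c)$, uniformly in $\varphi$. So $\mu$ witnesses that $\B\le\Cc$.
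\end{proof}

The third proposition says that making a structure into a rigid part has no unavoidable cost at all. The argument of Proposition~\ref{prop:cost} would leave us with an extra tree. To avoid this we play the game inside $\B$, as in Vaught's analysis of invariant analytic sets \cite{Vau73}, so that its trees are interpretable in $\B$. The recursion theorem lets the game refer to the structure that is built from it.

\begin{proposition}\label{prop:avoid}
If $\A\not\le\B$, then $\B$ is a rigid part of some $\Pp$ with $\A\not\le\Pp$.
\end{proposition}

\begin{proof}
Suppose first that there is a total surjection $g\colon\om\to B$ such that $D(g)$ does not enumerate $\A$. Let $\Pp$ expand $\B$ by $U=B$ and by the unary predicates $\{g(n)\}$, $n\in\om$. Then $\Pp$ is rigid and $D(g)$ enumerates $\Pp$. So $\A\not\le\Pp$.

Otherwise, by the Baire category argument of Proposition~\ref{prop:pinned}, there are an enumeration operator $W$ and a tuple $\bar b$ such that $W(D(g))$ is a presentation of $\A$ for comeager many $g$ in the basic open set $[\bar b]\subseteq B^\om$. Call $g\in[\bar b]$ \emph{good} if it has this property and is onto. The good $g$ are comeager in $[\bar b]$.

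\bigskip
\noindent\textbf{A sequence of games.}
Let $(\Phi_e)$ list the Turing functionals. In the game $\GG_e$, player I plays labels $(\bar u_k,0)$ and player II plays labels $(\bar v_k,w_k)$, where $\bar u_k,\bar v_k$ are nonempty tuples from $B$ and $w_k\in\om$. A play produces
\[
g=\bar b\,\bar u_0\bar v_0\bar u_1\bar v_1\cdots\in[\bar b]\qquad\text{and}\qquad w=(w_0,w_1,\dots)\in\om^\om.
\]
A position with $k$ rounds determines an initial segment $s$ of $g$. It belongs to $L$ if the computation $\Phi_e^{D(g)\oplus w}(0)$ halts within $k$ steps, querying only $w_0,\dots,w_{k-1}$ and literals about numbers below $|s|$. Thus II wins a play exactly when this computation diverges. The set $L$ is $\Dec$ in $(\B,\bar b)$, uniformly in $e$.

This is the unfolded Banach--Mazur game for the analytic set
\[
S_e=\{g\in[\bar b]:\exists w\ \ \Phi_e^{D(g)\oplus w}(0)\text{ diverges}\}.
\]
If II has a winning strategy, then $S_e$ is comeager in $[\bar b]$. If I has one, then $S_e$ is meager in some nonempty open subset of $[\bar b]$. See \cite[Theorem 21.5]{Kec95}.

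For $\chi\colon B\to\ZZ$, put
\[
\Pp_e(\chi)=(\B,\bar b)\bigl[M_{\chi(b)}(\GG_e):b\in B\bigr],
\]
where the entries of $\bar b$ are marked by unary predicates. The nodes of $M_0(\GG_e)$ are finite objects over $B$, and its parent relation and labels are $\Dec$ in $(\B,\bar b)$. So for the constant function $0$ we have
\begin{equation}\label{eq:zero}
\Pp_e(0)\le\B.
\end{equation}

\bigskip
\noindent\textbf{Choosing the index.}
For a surjection $g\in[\bar b]$, let $\chi_g(b)$ be the least $n$ with $g(n)=b$. There is a Turing functional $\Psi$ such that $\Psi^{D(g)}(e,\cdot)$ is a presentation of $\Pp_e(\chi_g)$, for all $e$ and all such $g$. Consider the following statement about $e\in\om$ and $Y\subseteq\om$:
\begin{quote}
$W(Y)$ and $\Psi^Y(e,\cdot)$ are presentations of structures, and the first structure is $\Sigma$-reducible to the second.
\end{quote}
It is $\Sigma^1_1$. By Kleene's normal form there is a computable function $h$ such that it holds if and only if $\Phi_{h(e)}^{Y\oplus w}(0)$ diverges for some $w\in\om^\om$. By the recursion theorem, fix $e$ such that $\Phi_e$ and $\Phi_{h(e)}$ are the same functional. Then
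\begin{equation}\label{eq:fix}
g\in S_e\iff\A\le\Pp_e(\chi_g)\qquad\text{for every good }g.
\end{equation}

Suppose that II has a winning strategy in $\GG_e$. Then some good $g$ lies in $S_e$, so $\A\le\Pp_e(\chi_g)$. But $\Pp_e(\chi_g)\cong\Pp_e(0)$ by Lemma~\ref{lem:game}. Now \eqref{eq:zero} gives $\A\le\B$, contrary to our hypothesis.

So I has a winning strategy, and some good $g$ lies outside $S_e$. Let $\Pp=\Pp_e(\chi_g)$. By \eqref{eq:fix}, $\A\not\le\Pp$.

\bigskip
\noindent\textbf{Rigidity.}
Let $\theta$ be an automorphism of $\Pp$, and let $\alpha$ be its restriction to $B$. Then $\alpha$ is an automorphism of $(\B,\bar b)$. It acts on labels by $(\bar u,j)\mapsto(\alpha\bar u,j)$, and this action preserves $\VI$, $\VII$ and $L$. Hence it induces a permutation $\alpha_*$ of each $M_n(\GG_e)$, which applies $\alpha$ to the moves and replaces each $f_k$ by $f_k\circ\alpha^{-1}$. Both $\alpha_*$ and $\theta$ preserve the parent relation and transform labels by $\alpha$. So for each $b\in B$, the map $\alpha_*^{-1}\circ\theta$ is a label-preserving isomorphism
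\[
M_{\chi_g(b)}(\GG_e)\to M_{\chi_g(\alpha b)}(\GG_e).
\]
Lemma~\ref{lem:game} gives $\chi_g(b)=\chi_g(\alpha b)$. Since $\chi_g$ is injective, $\alpha b=b$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:base} and \ref{thm:spectra}}\label{sec:main}

We define three preorders on $\SD$, which compare degrees by successively finer tests. Let $a\preceq_0b$ if every enumeration degree above $b$ is above $a$. For $i=0,1$, define
\begin{align*}
b\ll_ip&\iff\forall c\ (p\preceq_ic\ \to\ b\le c),\\
a\preceq_{i+1}b&\iff\forall p\ (b\ll_ip\ \to\ a\ll_ip).
\end{align*}
Each $\preceq_i$ is a preorder containing $\le$. Let $\approx_i$ be the associated equivalence relation. Note that $b\ll_ip$ implies $b\le p$, and that it depends on $p$ only through its $\approx_i$-class. By Theorem~\ref{thm:enum}, all these relations are definable in $\SD$ without parameters.

\begin{proposition}\label{prop:two}
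The preorder $\preceq_2$ coincides with $\le$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:pinned} and Lemma~\ref{lem:basic}(1), $\B\ll_0\Pp$ whenever $\B$ is a pinned part of $\Pp$.

Next we show that $\B\ll_1\Pp$ whenever $\B$ is a rigid part of $\Pp$. Suppose that $\Pp\preceq_1\Cc$. If $\Cc$ is a pinned part of a structure $\mathcal Q$, then $\Cc\ll_0\mathcal Q$. Hence $\Pp\ll_0\mathcal Q$, and so $\Pp\le\mathcal Q$. By Proposition~\ref{prop:cost}, $\Pp\le\Cc\oplus Z$ for some padded tree $Z$. By Proposition~\ref{prop:remove}, $\B\le\Cc$, as required.

Finally, let $\A\not\le\B$, and take $\Pp$ from Proposition~\ref{prop:avoid}. Then $\B\ll_1\Pp$ holds, while $\A\ll_1\Pp$ fails because $\A\not\le\Pp$. So $\A\not\preceq_2\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $\pi$ be an automorphism that fixes every Turing degree. By Theorem~\ref{thm:enum} it permutes the enumeration degrees, and by Selman's theorem it fixes each of them. Thus $\pi(x)\approx_0x$ for all $x$.

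Suppose that $i\le1$ and that $\pi(x)\approx_ix$ for all $x$. For each $p$, the set $\{c:p\preceq_ic\}$ is then mapped onto itself by $\pi$. So is its set of lower bounds, which is $\{x:x\ll_ip\}$. It follows that $\pi(x)\approx_{i+1}x$ for all $x$. After two steps, Proposition~\ref{prop:two} gives $\pi(x)=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Turing degrees are definable in $\SD$, by Theorem~\ref{thm:enum} and \cite{CGLMS}. So an automorphism of $\SD$ restricts to an automorphism of the Turing degrees. This restriction is the identity by \cite{Ope26}, and Theorem~\ref{thm:base} shows that $\SD$ is rigid.

By \cite{Ope26} and \cite[Theorem 7.5.3]{SW05}, the Turing degrees interpret the standard model of second-order arithmetic so that the relation ``$t$ is the Turing degree of the set $s$'' is definable, all without parameters. We use this interpretation inside $\SD$. By Selman's theorem, $y$ is the enumeration degree of a set $r$ if and only if $y$ satisfies \eqref{eq:enum} and, for every set $s$ with Turing degree $t$,
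\[
r\text{ is c.e.\ in }s\iff y\le t.
\]
So this relation between $r$ and $y$ is definable too.

For a presentation $r$, let $[r]$ be the degree of the structure it presents. We show by induction on $i\le2$ that the relation $[r]\approx_ix$ is definable. First, $[r]\approx_0x$ holds if and only if, for every set $s$ with enumeration degree $y$,
\[
[r]\le\E_s\iff x\le y.
\]
Next, $[r]\approx_{i+1}x$ holds if and only if, for every presentation $s$ and every $p$ with $[s]\approx_ip$,
\[
[r]\ll_i[s]\iff x\ll_ip.
\]
In both displays the left side is a statement of second-order arithmetic about $r$ and $s$, and the right side is first-order in $\SD$. This completes the induction. By Proposition~\ref{prop:two}, $[r]\approx_2x$ says that $[r]=x$.
\end{proof}

Corollary~\ref{cor:def} follows. In one direction we translate a formula of second-order arithmetic by means of the relation $[r]=x$. In the other we replace degrees by presentations, on which $\le$ is $\Sigma^1_1$.

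\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
As noted at the end of Section~\ref{sec:enum}, formula \eqref{eq:enum} also defines the enumeration degrees among the Muchnik degrees of structures. So the Turing degrees are definable there, by \cite{CGLMS}. Every automorphism fixes them, by \cite{Ope26}. A Muchnik degree is determined by the Turing degrees above it, and this gives rigidity. Interpret second-order arithmetic in the Turing degrees as before. A set $r$ presents a structure $\A$ of Muchnik degree $x$ if and only if, for every set $s$ with Turing degree $t$, the set $s$ computes a copy of $\A$ exactly when $x\le t$. This condition is first-order.
\end{proof}

\end{document}
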